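\documentclass[11pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Mo}{{\mathcal Z}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Bier}{Bier}
\DeclareMathOperator{\rank}{rank}
\def\abs#1{{\lvert #1\rvert}}
\def\angl#1{{\langle #1\rangle}}

\begin{document}

\title[Generic moment-angle complexes]
{Formality and Massey products in generic moment-angle complexes and manifolds}
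\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denham and Suciu suggested that most moment-angle complexes $\Mo_K$ are not formal. We show that this fails for simplicial complexes at large, and we find the rate at which it fails: the proportion of complexes on $n$ vertices with $\Mo_K$ non-formal is $\exp(-(27/4)^{n/4+o(n)})$. We obtain the corresponding rates for the Golod property, for homogeneous Massey products of each order, and for complexes of bounded dimension. For manifolds, we confirm the suggestion in two settings. In every dimension $d\ge 3$, all but an exponentially small fraction of the simplicial $d$-polytopes with $N$ facets give non-formal moment-angle manifolds. Almost all Bier spheres do so as well.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moment-angle complexes}

A simplicial complex $K$ with vertex set $[n]=\{1,\dots,n\}$ determines a subspace $\Mo_K$ of the polydisk $(D^2)^n$, made up of the points $z$ for which $\{i : \abs{z_i}<1\}$ is a face of $K$. This {\em moment-angle complex} is homotopy equivalent to the complement of a coordinate subspace arrangement, and its cohomology is the Koszul homology of the Stanley--Reisner ring of $K$. If $K$ triangulates a sphere, then $\Mo_K$ is a closed manifold. We refer to \cite{BP} for these facts.

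Baskakov \cite{Ba} found the first non-formal moment-angle manifolds. Denham and Suciu \cite{DS} traced the triple Massey products of lowest degree to a short list of induced subgraphs, later amended by Grbi\'c and Linton \cite{GL20}. They also asked how common non-formality is. According to \cite[Theorem 8.3.1]{DS}, almost every labeled triangulation of $S^2$ gives a non-formal manifold. In the same place they suggest that most moment-angle complexes are non-formal, in a sense to be made precise, and they leave open the case of unlabeled triangulations of $S^2$.

We test this suggestion on four families: all simplicial complexes, complexes of bounded dimension, boundaries of simplicial polytopes, and Bier spheres. It is false for the first two (in dimension at least $2$) and true for the last two.

\subsection{Generic complexes}

Call a Massey product in $H^*(\Mo_K,\Q)$ {\em homogeneous} if its arguments and defining systems respect the decomposition by full subcomplexes; see \S\ref{ss:massey}. A two-fold product is a cup product. For $q\ge 2$, put
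\begin{equation}
\label{eq:rho}
\rho_q=\left(\frac{(2q)^{2q}}{(q+1)^{q+1}(q-1)^{q-1}}\right)^{1/(2q+2)} .
\end{equation}
These numbers increase to $2$, starting with $\rho_2=(256/27)^{1/6}\approx 1.455$ and $\rho_3=(27/4)^{1/4}\approx 1.612$.

Our main result, Theorem \ref{thm:main}, says that the proportion of complexes on $n$ vertices which carry a non-trivial homogeneous $q$-fold Massey product is
\[
\exp\bigl(-\rho_q^{\,n+o(n)}\bigr).
\]
With $q=3$, the same expression gives the proportion of $K$ for which $\Mo_K$ is not formal. With $q=2$, it gives the proportion for which $\Mo_K$ is not a suspension, and also the proportion of non-Golod Stanley--Reisner rings. In particular, the Betti numbers of $\Mo_K$ determine the ranks of its homotopy groups for almost all $K$, by a single formula (Corollary \ref{cor:homotopy}).

Bounding the dimension changes the rate but not the conclusion. Among complexes of dimension at most $\ell$, where $\ell\ge2$, the non-formal ones form a proportion $\exp(-\Theta(n^{\lceil 2(\ell-1)/3\rceil}))$; see Theorem \ref{thm:bounded}.

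\subsection{Generic manifolds}

Fix $d\ge3$, and let $L$ be a proper subcomplex of the boundary of some simplicial $d$-polytope. In Theorem \ref{thm:pattern} we show that $\Mo_L$ is a retract of the moment-angle manifold of all but an exponentially small fraction of the simplicial $d$-polytopes with $N$ facets. Hence almost all these manifolds are non-formal, and they carry homogeneous Massey products of any prescribed order. Polytopes are counted up to isomorphism, so the case $d=3$ answers the question on $S^2$ mentioned above.

Each complex $K$ other than a simplex also gives rise to a triangulated sphere $\Bier(K)$. In \cite[\S8.6]{DS}, this construction serves to carry a Massey product from $\Mo_K$ into a manifold. By our main result, there is almost never a product to carry. We prove in Theorem \ref{thm:bier} that $\Mo_{\Bier(K)}$ is nevertheless non-formal for almost all $K$.

\subsection{Earlier work, and what is left open}

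Korshunov \cite{Ko81, Ko03} proved that the facets of almost every complex on $n$ vertices have size $n/2+O(1)$. Markstr\"om and Pinto \cite{MP} drew topological consequences from his theorem, and Jenssen, Malekshahian and Park \cite{JMP} bounded the exceptional proportion by $e^{-\Omega(n^2)}$. The qualitative statement that almost all $\Mo_K$ are suspensions can be read off from Korshunov's theorem and a splitting theorem of Iriye and Kishimoto \cite{IK}. The rates depend instead on faces and non-faces far from the middle size. For these we prove a doubly exponential estimate, Proposition \ref{prop:tail}, which does not use Korshunov's theorem. The Betti numbers of $\Mo_K$ in the Linial--Meshulam model were studied by Barali\'c and Limic \cite{BL}.

Higher Massey products in moment-angle complexes were constructed by Limonchenko \cite{Li} and by Grbi\'c and Linton \cite{GL21}. The examples of \S\ref{sec:examples} are variants of Limonchenko's. Theorem \ref{thm:pattern} is a pattern theorem, proved by the insertion method familiar from lattice clusters \cite{Mad} and planar maps \cite{RW88, BGR}. Its case $d=3$ is close to the results of Richmond and Wormald \cite{RW88, RW95}.

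Two problems are not settled here. For $q\ge4$ we treat only homogeneous Massey products, and we make no claim about products with unrestricted indeterminacy. Also, our method does not reach spheres of a fixed dimension $\ge 3$ counted by vertices; see Question \ref{q:vertices}.

\section{The cochain algebra and Massey products}

In this section we recall the standard model of $\Mo_K$, and show that a Massey product requires either a small non-face or a large face. Coefficients are rational unless stated otherwise. The {\em size} of a face is its number of vertices, and $K_J$ is the full subcomplex of $K$ on a set $J$.

\subsection{Supports and weights}

Let $I_K$ be the Stanley--Reisner ideal of $K$, and set
\[
R(K)=\bigl(\textstyle\bigwedge[u_1,\dots,u_n]\otimes \Q[x_1,\dots,x_n]/I_K\bigr)\big/(x_v^2,\ u_vx_v),
\]
with $\deg u_v=1$, $\deg x_v=2$, and differential $\delta u_v=x_v$. This commutative differential graded algebra is a rational model of $\Mo_K$; see \cite[\S4.5]{BP} and \cite{FT}. It has a basis of monomials $u_{J\setminus\sigma}x_\sigma$, where $J\subseteq[n]$ and $\sigma\in K_J$. We call $J$ the {\em support} of this monomial and $\abs\sigma$ its {\em weight}.

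The differential preserves supports and raises weights by one. Weights add under multiplication, and elements with overlapping supports have product zero. Sending $u_{J\setminus\sigma}x_\sigma$ to the indicator cochain of $\sigma$, with a suitable sign, identifies the part with support $J$ with the reduced cochain complex of $K_J$. Thus the cohomology with support $J$ and weight $w$ is given by Hochster's formula,
\begin{equation}
\label{eq:hochster}
H^{w}_J(K)\cong \widetilde H^{w-1}(K_J).
\end{equation}
Up to sign, the product is induced by the inclusions $K_{J\sqcup J'}\subseteq K_J*K_{J'}$.

If $L=K_V$ is a full subcomplex, then $R(L)$ is the part of $R(K)$ with support inside $V$, and $\Mo_L$ is a retract of $\Mo_K$ \cite[Lemma 2.2.3]{DS}.

\subsection{Homogeneous Massey products}
\label{ss:massey}

Let $q\ge 2$, and take classes $\alpha_i\in H^{w_i}_{J_i}(K)$, for $1\le i\le q$, with non-empty, pairwise disjoint supports. Write $\bar c=(-1)^{1+\deg c}c$.

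\begin{definition}
A {\em homogeneous defining system} consists of elements $c_{ij}\in R(K)$, for $1\le i\le j\le q$ and $(i,j)\ne(1,q)$, with the following properties. The element $c_{ij}$ has support $J_i\cup\dots\cup J_j$ and weight $w_i+\dots+w_j-(j-i)$, the cocycle $c_{ii}$ represents $\alpha_i$, and
\[
\delta c_{ij}=\sum_{l=i}^{j-1}\bar c_{il}\,c_{l+1,j}.
\]
The {\em value} of the system is the class of the cocycle $\sum_{l=1}^{q-1}\bar c_{1l}c_{l+1,q}$. The homogeneous Massey product $\angl{\alpha_1,\dots,\alpha_q}$ is {\em non-trivial} if such systems exist and none of them has value zero. We say that $K$ has {\em property $\M_q$} if it carries a non-trivial homogeneous $q$-fold product.
\end{definition}

Property $\M_q$ passes from a full subcomplex to the ambient complex. Property $\M_2$ says that some cup product of classes of positive degree is non-zero. For $q=3$, the usual indeterminacy $\alpha_1H^*+H^*\alpha_3$ is graded by support and weight. So a non-trivial homogeneous triple product is non-trivial in the usual sense, and $\M_3$ implies that $\Mo_K$ is not formal.

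We will need a standard criterion for the absence of indeterminacy; compare \cite{May, Li}.

\begin{lemma}
\label{lem:unique}
Suppose that the $\alpha_i$ have odd degree. Suppose also that the cohomology vanishes in the support and weight of $c_{ij}$ whenever $i<j$ and $(i,j)\ne(1,q)$. Then all homogeneous defining systems have the same value.
\end{lemma}

\begin{proof}
All the $c_{ij}$ have odd degree. Let $C$ be the square matrix of order $q+1$ with $c_{ij}$ in position $(i,j+1)$ and zeros elsewhere. The defining equations say that $C^2-\delta C$ vanishes outside the top right corner, where its entry represents the value.

Let $g$ have the support of $c_{ij}$ and weight one less. Put $G=1+gE_{i,j+1}$, where $E_{i,j+1}$ is a matrix unit, and $C'=GCG^{-1}+(\delta G)G^{-1}$. Then
\[
C'^{\,2}-\delta C'=G(C^2-\delta C)G^{-1}=C^2-\delta C .
\]
Erasing the corner entry of $C'$ therefore leaves a homogeneous defining system with the same value. In it, $c_{ij}$ has become $c_{ij}+\delta g$, and any other altered entry belongs to an interval properly containing $[i,j]$.

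If two systems agree on all intervals shorter than $[i,j]$, their $(i,j)$ entries differ by a cocycle. This cocycle is a coboundary, by definition if $i=j$ and by hypothesis otherwise. By induction on $j-i$, the moves above transform one system into the other.
\end{proof}

\subsection{A vanishing criterion}

Let $s(K)\ge2$ be the least size of a non-face of $K$, with $s(K)=\infty$ for a simplex. Let $t(K)=\dim K+1$ be the largest size of a face. Consider the inequality
\begin{equation}
\tag{$*_q$}
t(K)\ \ge\ q\,(s(K)-2)+2 .
\end{equation}
Parts (1) and (2) below are degree counts, in the spirit of Katth\"an's regularity bound \cite{Kat}. Part (3) is a theorem of Iriye and Kishimoto.

\begin{proposition}
\label{prop:vanish}
Let $K$ be a simplicial complex on $[n]$.
\begin{enumerate}
\item If $K$ has property $\M_q$, then $(*_q)$ holds.
\item If $(*_3)$ fails, then $\Mo_K$ is formal.
\item If $(*_2)$ fails, then
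$\Mo_K\simeq\bigvee_{\emptyset\ne J\subseteq[n]}\Sigma^{\abs J+1}\abs{K_J}$,
and the Stanley--Reisner ring of $K$ is Golod.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $s=s(K)$ is finite. Each $K_J$ contains the $(s-2)$-skeleton of the simplex on $J$. By \eqref{eq:hochster}, a non-zero homogeneous class with non-empty support has weight between $s-1$ and $t(K)$. The arguments of a non-trivial product are non-zero, so its values have weight at least $q(s-1)-(q-2)=q(s-2)+2$. This gives (1).

For (2), choose a contraction of $R(K)$ onto its cohomology that respects supports and weights. Homotopy transfer gives a minimal $C_\infty$-structure on the reduced cohomology, in which the operation $m_q$ lowers the total weight by $q-2$. If $(*_3)$ fails, then $(*_q)$ fails for every $q\ge3$. Hence $m_q=0$ for $q\ge3$, and $\Mo_K$ is formal by \cite{Kad}.

Finally, $(*_2)$ fails exactly when every set of at most $\lceil \frac12\dim K\rceil+1$ vertices is a face. Under this hypothesis, the splitting is given by \cite[Theorems 1.2 and 1.6]{IK}, and the Golod property by \cite[\S6]{IK}.
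\end{proof}

\section{Massey products of lowest weight}
\label{sec:examples}

We now show that the bound $(*_q)$ is attained. For the counting arguments, it matters that the examples have only $qs$ vertices and a number of minimal non-faces that is bounded in terms of $q$.

\subsection{Products of classes of degree three}

For $q\ge2$, let $L(q,2)$ be the complex on vertices $a_1,b_1,\dots,a_q,b_q$ whose minimal non-faces are
\[
\{b_i,a_j\},\qquad 1\le i\le j\le q,\quad (i,j)\ne(1,q).
\]
Let $\Gamma_q\subseteq L(q,2)$ be the graph whose edges are $a_ia_{i+1}$, $b_ib_{i+1}$ and $a_ib_{i+1}$ for $1\le i<q$, together with $b_1a_q$. Removing the last edge leaves a ladder with two pendant edges, which is outerplanar. Hence $\Gamma_q$ is planar.

\begin{proposition}
\label{prop:ladder}
Every complex $L$ with $\Gamma_q\subseteq L\subseteq L(q,2)$ has property $\M_q$.
\end{proposition}

\begin{proof}
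Put $e_l=u_{a_l}u_{b_l}$ and $c_{ij}=e_i\cdots e_{j-1}\,x_{a_j}u_{b_j}$ for $1\le i\le j\le q$. The $c_{ij}$ have odd degree and weight $1$. We have $\delta e_l=x_{a_l}u_{b_l}-u_{a_l}x_{b_l}$, and $x_{b_l}x_{a_j}=0$ for $l\le j$ unless $(l,j)=(1,q)$. It follows that the $c_{ij}$ with $(i,j)\ne(1,q)$ form a homogeneous defining system, and that
\[
\sum_{l=1}^{q-1}c_{1l}c_{l+1,q}=\delta c_{1q}+u_{a_1}x_{b_1}\,e_2\cdots e_{q-1}\,x_{a_q}u_{b_q}.
\]
Up to sign, the last term is the indicator cochain of the edge $b_1a_q$. This edge lies on a cycle of $\Gamma_q$, so the value is non-zero.

For $i<j$, the full subcomplex on $a_i,b_i,\dots,a_j,b_j$ is connected. By \eqref{eq:hochster}, there is no cohomology of weight $1$ with this support, and Lemma \ref{lem:unique} applies.
\end{proof}

\subsection{Enlarging the non-faces}

For $s\ge2$, replace each vertex $a_j$ by a set $A_j$ of $s-1$ vertices. Let $L(q,s)$ be the complex whose minimal non-faces are the sets $\{b_i\}\cup A_j$, for the same pairs $(i,j)$ as before. This is an instance of the simplicial multiwedge of \cite{BBCG}. It has $qs$ vertices and fewer than $q^2$ minimal non-faces, each of size $s$.

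\begin{proposition}
\label{prop:wedge}
The complex $L(q,s)$ has property $\M_q$. So does its subcomplex of faces of size at most $t$, for any $t\ge q(s-2)+2$.
\end{proposition}

\begin{proof}
Choose $v_j\in A_j$. Define a map of differential algebras $\varphi\colon R(L(q,2))\to R(L(q,s))$ that fixes $u_{b_j}$ and $x_{b_j}$, and has
\[
\varphi(x_{a_j})=x_{A_j},\qquad \varphi(u_{a_j})=u_{v_j}x_{A_j\setminus v_j}.
\]
We claim that $\varphi$ induces an isomorphism in cohomology. As a cochain complex, the algebra of the full simplex on $A_j$ is the direct sum of the span of $1,\varphi(u_{a_j}),\varphi(x_{a_j})$ and an acyclic complex $Y_j$. Now $R(L(q,s))$ is the tensor product of these algebras and those of the vertices $b_i$, divided by the span of the tensors with factors $x_{b_i}$ and $x_{A_j}$, for the listed pairs $(i,j)$. So it is the direct sum of a copy of $R(L(q,2))$, embedded by $\varphi$, and of complexes having some $Y_j$ as a tensor factor. The latter are acyclic, which proves the claim.

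The map $\varphi$ preserves the parity of degrees, and it adds $s-2$ to the weight for each $a_j$ in the support. Hence the elements $\varphi(c_{ij})$ form a homogeneous defining system to which Lemma \ref{lem:unique} applies. Its value is non-zero, of weight $q(s-2)+2$, and its entries have smaller weight.

Discarding the faces of size greater than $t$ leaves the cohomology unchanged in weights below $t$, and induces an injection in weight $t$. The second assertion follows.
\end{proof}

\section{Counting non-formal moment-angle complexes}

Let $\KK_n$ be the set of simplicial complexes with vertex set $[n]$. We bound from above the number of complexes that satisfy $(*_q)$, and from below the number that contain some $L(q,s)$ as a full subcomplex. The two bounds will match.

\subsection{Large faces and small non-faces}

Let $\DD_n\supseteq\KK_n$ be the set of all families of subsets of $[n]$ that are closed under taking subsets, with the uniform probability measure. It is a distributive lattice under union and intersection. By the FKG inequality \cite{FKG}, the probability that several increasing events all occur is at least the product of their probabilities. The same holds for decreasing events.

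Let $h$ be the binary entropy function, and put $\psi(\theta)=\theta\, h(1/(2\theta))$ for $\frac12<\theta<1$. Thus a set of size $\theta n+o(n)$ has $2^{\psi(\theta)n+o(n)}$ subsets of any given size $n/2+o(n)$. A computation gives
\begin{equation}
\label{eq:psi}
\rho_q=2^{\psi(q/(q+1))}.
\end{equation}

\begin{proposition}
\label{prop:tail}
Fix $\frac12<\theta<1$. The probability that $K\in\DD_n$ has a face of size at least $\theta n$, or a non-face of size at most $(1-\theta)n$, is at most $\exp(-2^{\psi(\theta)n+o(n)})$.
\end{proposition}

\begin{proof}
Alexander duality, $K\mapsto\{\sigma : [n]\setminus\sigma\notin K\}$, is an involution of $\DD_n$ that exchanges the two events. So it suffices to treat large faces. Put
\[
a=\lceil\theta n\rceil,\qquad b=\lceil n/2+n^{2/3}\rceil,\qquad M=\binom{n}{\lfloor n/2\rfloor},
\]
with $n$ large. Let $p$ be the probability that a given $a$-set is a face. By symmetry, $p$ does not depend on the set.

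Choose $m=\lceil n\binom nb/\binom ab\rceil$ sets of size $a$, independently and uniformly. A given $b$-set lies in none of them with probability at most $e^{-n}$. Since $2^ne^{-n}<1$, there are $a$-sets $\sigma_1,\dots,\sigma_m$ such that every $b$-set lies in one of them.

If all the $\sigma_i$ are faces of $K$, then $K$ contains every set of size at most $b$. By Hoeffding's inequality, at most $2^ne^{-2n^{1/3}}\le M/2$ subsets of $[n]$ have larger size. So there are at most $2^{M/2}$ such $K$. On the other hand $\abs{\DD_n}\ge2^M$, since distinct families of $\lfloor n/2\rfloor$-sets generate distinct members of $\DD_n$. The FKG inequality now gives
\[
p^m\le \Pr(\sigma_1,\dots,\sigma_m\in K)\le 2^{-M/2}.
\]
As $m\le 2nM/\binom ab$, we conclude that
\[
-\log_2p\ \ge\ \frac1{4n}\binom ab=2^{\psi(\theta)n+o(n)}.
\]
Summing over the at most $2^n$ sets of size $a$ finishes the proof.
\end{proof}

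In particular, $\abs{\KK_n}/\abs{\DD_n}\to1$, so the proposition also holds for $\KK_n$.

\subsection{Planting a full subcomplex}

Let $L$ be a complex with vertex set $V\subseteq[n]$. For $K\in\KK_n$, set
\[
K[L]=L\cup\{\sigma\in K : \sigma\cap V\in L\}.
\]
Then $K[L]\in\KK_n$, and its full subcomplex on $V$ is $L$. In passing from $K$ to $K[L]$, we add only faces of $L$, and we remove only sets that contain a minimal non-face of $L$.

\begin{lemma}
\label{lem:plant}
Let $\mathcal A\subseteq\KK_n$, and let $\EE$ be a family of subsets of $[n]$ that contains the symmetric difference of $K$ and $K[L]$ for every $K\in\mathcal A$. Then there are at least $2^{-\abs\EE}\abs{\mathcal A}$ distinct complexes $K[L]$ with $K\in\mathcal A$.
\end{lemma}

\begin{proof}
The complex $K$ is determined by $K[L]$ and $K\cap\EE$.
\end{proof}

\subsection{The rates}

We can now prove the main result.

\begin{theorem}
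\label{thm:main}
Fix $q\ge2$, and let $\rho_q$ be as in \eqref{eq:rho}. The proportion of complexes $K\in\KK_n$ with property $\M_q$ is
\[
\exp\bigl(-\rho_q^{\,n+o(n)}\bigr).
\]
The same formula gives the proportion of $K$ with each of the following properties.
\begin{enumerate}
\item For $q=2$: the space $\Mo_K$ is not homotopy equivalent to a suspension; the Stanley--Reisner ring of $K$ is not Golod.
\item For $q=3$: the space $\Mo_K$ is not formal; it has a non-trivial triple Massey product in the usual sense.
\end{enumerate}
All this remains true if complexes are counted up to isomorphism.
\end{theorem}

\begin{proof}
Each listed property is implied by $\M_q$, and implies $(*_q)$ by Proposition \ref{prop:vanish}. So we need an upper bound for $(*_q)$ and a lower bound for $\M_q$. Put $\theta_0=q/(q+1)$.

Let $\frac12<\theta<\theta_0$. Then $\theta<q(1-\theta)$. So, for large $n$, the inequality $(*_q)$ forces $t(K)\ge\theta n$ or $s(K)\le(1-\theta)n$. By Proposition \ref{prop:tail}, this has probability at most $\exp(-2^{\psi(\theta)n+o(n)})$. Letting $\theta\to\theta_0$ and using \eqref{eq:psi}, we obtain the upper bound.

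For the lower bound, put $s=\lfloor n/(q+1)\rfloor$, and place $L=L(q,s)$ on a set $V\subseteq[n]$ of size $qs\le n-s$. Let $0<\epsilon<(1-\theta_0)/2$. Let $\mathcal A$ consist of the complexes with
\[
s(K)>(\tfrac12-\epsilon)n\quad\text{and}\quad t(K)<(\tfrac12+\epsilon)n .
\]
By Proposition \ref{prop:tail}, $\abs{\mathcal A}\ge\frac12\abs{\KK_n}$ for large $n$.

Take $K\in\mathcal A$. A set added in forming $K[L]$ is a subset of $V$ of size greater than $(\frac12-\epsilon)n$. A removed set contains one of the fewer than $q^2$ minimal non-faces $\tau$ of $L$. Its complement is then a subset of the $(n-s)$-set $[n]\setminus\tau$, again of size greater than $(\frac12-\epsilon)n$. Thus Lemma \ref{lem:plant} applies with
\[
\abs\EE\le q^2\sum_{j>(1/2-\epsilon)n}\binom{n-s}{j}
=2^{\,\theta_0\,h\left(\frac{1-2\epsilon}{2\theta_0}\right)n+o(n)} .
\]
Here the sum is governed by its first term, because $\frac12-\epsilon>\theta_0/2$. Every $K[L]$ has property $\M_q$, by Proposition \ref{prop:wedge}. So the proportion with this property is at least $2^{-\abs\EE-1}$. Letting $\epsilon\to0$ gives the lower bound.

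Passing to isomorphism classes changes each proportion by a factor between $1/n!$ and $n!$, which does not affect the formula.
\end{proof}

\begin{corollary}
\label{cor:homotopy}
For all $K\in\KK_n$ outside a set of proportion $\exp(-\rho_2^{\,n+o(n)})$, the space $\Mo_K$ is rationally a wedge of spheres, and so is the complement of the associated coordinate subspace arrangement in $\C^n$. For these $K$, the ranks $\phi_r=\rank\pi_r(\Mo_K)$ are given by
\[
\prod_{r\ge1}\frac{(1-z^{2r})^{\phi_{2r+1}}}{(1+z^{2r-1})^{\phi_{2r}}}
=1-\sum_{r\ge1}b_{r+1}(\Mo_K)\,z^r .
\]
\end{corollary}

\begin{proof}
A simply connected suspension is rationally a wedge of spheres. Its loop space homology is the tensor algebra on the desuspended reduced homology. Comparing Hilbert series by means of the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems gives the formula.
\end{proof}

\subsection{Complexes of bounded dimension}

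Almost every graph contains $\Gamma_3$ as an induced subgraph. So almost all graphs, and almost all flag complexes, give non-formal moment-angle complexes. For general complexes the situation is reversed from dimension $2$ on.

\begin{theorem}
\label{thm:bounded}
Fix $\ell\ge2$ and $q\ge2$. Among the complexes in $\KK_n$ of dimension at most $\ell$, the proportion with property $\M_q$ is
\[
\exp\bigl(-\Theta(n^{\lceil(q-1)(\ell-1)/q\rceil})\bigr).
\]
For $q=2$ and $q=3$, the same holds for the properties listed in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Put $t=\ell+1$ and $s=\lfloor(t-2)/q\rfloor+2$. The exponent of $n$ in the statement is $t-s\ge1$.

Work first in the sublattice of $\DD_n$ formed by the families with no set of size greater than $t$. It has at least $2^{\binom nt}$ members. For $1\le r\le s$, only $2^{O(n^{r-1})}$ of them contain no $r$-set. If $p$ is the probability that a given $r$-set is a non-face, the FKG inequality yields
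\[
p^{\binom nr}\le 2^{O(n^{r-1})-\binom nt}.
\]
So the probability that some $r$-set is a non-face is $\exp(-\Omega(n^{t-r}))$. The case $r=1$ allows us to restrict to $\KK_n$. The case $r=s$ gives the upper bound, since $(*_q)$ implies $s(K)\le s$.

For the lower bound, let $L$ consist of the faces of $L(q,s)$ of size at most $t$. It has property $\M_q$, by Proposition \ref{prop:wedge}, and planting it preserves the bound on the dimension. Let $\EE$ consist of the faces of $L$ and the sets of size at most $t$ that contain a minimal non-face of $L(q,s)$. Then $\abs\EE=O(n^{t-s})$, and Lemma \ref{lem:plant} completes the proof.
\end{proof}

\section{Non-formal moment-angle manifolds}

We turn to triangulated spheres, where a local obstruction to formality is much cheaper to produce.

\subsection{Counting polytopes}

Fix $d\ge3$. Let $\PP_N$ be the set of isomorphism classes of boundary complexes of simplicial $d$-polytopes with $N$ facets. Write $a(\nu)=\abs{\PP_{\nu+2}}$, and let $W=\{\nu : a(\nu)>0\}$.

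We use two known facts. First, $a(\nu)$ grows at most exponentially. Indeed, boundaries of polytopes are shellable, hence locally constructible, and Benedetti and Ziegler \cite{BZ} proved an exponential bound for locally constructible spheres of a fixed dimension. Second, the connected sum of two such complexes, formed by deleting a facet from each and identifying the two boundaries, again bounds a simplicial polytope \cite[\S3.2]{RG}. The parameter $\nu=N-2$ is additive under connected sum, so $W$ is closed under addition.

\begin{lemma}
\label{lem:limit}
As $\nu\to\infty$ in $W$, the numbers $a(\nu)^{1/\nu}$ tend to a finite limit $\lambda\ge1$.
\end{lemma}

\begin{proof}
The two summands of a connected sum can be recovered from the vertex set of the deleted facet. Indeed, cutting the dual graph along the $d$ ridges in that set leaves exactly two components. A member of $\PP_N$ has at most $N$ vertices, so there are at most $N^d$ choices for the set. Hence there is a constant $C$ with
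\begin{equation}
\label{eq:super}
a(\nu)a(\nu')\le(\nu+\nu')^C\,a(\nu+\nu')\qquad\text{for }\nu,\nu'\in W.
\end{equation}
Put $\tilde a(\nu)=a(\nu)/(5\nu)^C$. If $\nu/2\le\nu'\le2\nu$, then $(\nu+\nu')^2\le5\nu\nu'$, and \eqref{eq:super} gives $\tilde a(\nu)\tilde a(\nu')\le\tilde a(\nu+\nu')$. Splitting $m$ into two nearly equal parts, we get $\tilde a(m\nu_0)\ge\tilde a(\nu_0)^m$ by induction, for every $\nu_0\in W$.

The semigroup $W$ contains all large multiples of its greatest common divisor. So every large $\nu\in W$ can be written as $m\nu_0+r$, with $r\in W$ bounded in terms of $\nu_0$. By \eqref{eq:super}, $a(\nu)\ge\nu^{-C}\tilde a(\nu_0)^m$. Thus $\liminf a(\nu)^{1/\nu}\ge\tilde a(\nu_0)^{1/\nu_0}$. Taking the upper limit as $\nu_0\to\infty$ shows that the limit exists.
\end{proof}

\subsection{A pattern theorem}

In the following statements, $N$ runs over the integers for which $\PP_N$ is non-empty.

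\begin{theorem}
\label{thm:pattern}
Let $L$ be a proper subcomplex of the boundary of a simplicial $d$-polytope, with $d\ge 3$. There is a constant $c<1$ such that, for large $N$, all but a proportion at most $c^N$ of the spheres $K\in\PP_N$ have a full subcomplex isomorphic to $L$. For these $K$, the manifold $\Mo_K$ retracts onto $\Mo_L$.
\end{theorem}

\begin{proof}
Stellarly subdivide all faces of positive dimension outside $L$, in order of decreasing dimension. The result is the boundary $Q$ of a simplicial polytope, and $L$ is a proper full subcomplex of it. Choose a facet $F\notin L$ of $Q$. Let $B=Q\setminus\{F\}$, and let $f$ be the number of facets of $B$.

Suppose that $K\in\PP_N$ contains $B$ as a subcomplex. The link in $B$ of a vertex outside $F$ is a $(d-2)$-sphere, so it is the whole link in $K$. Hence a face of $K$ spanned by vertices of $B$ lies in $B$ or is contained in $F$. In either case it is a face of $Q$, and so $L$ is full in $K$.

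Let $b(\nu)$ be the number of spheres in $\PP_{\nu+2}$ with no subcomplex isomorphic to $B$. By Lemma \ref{lem:limit}, it suffices to prove that $\limsup b(\nu)^{1/\nu}<\lambda$.

Consider pairs $(K,\mathcal S)$, where $K\in\PP_N$ contains no copy of $B$, and $\mathcal S$ is a set of $m$ facets of $K$. An automorphism of $K$ is determined by the image of one ordered facet. So there are at least $b(\nu)\binom Nm/(d!\,N)$ isomorphism classes of pairs. For each of them, replace every facet in $\mathcal S$ by a copy of $B$. This is an iterated connected sum with $Q$, and it produces a sphere $K'\in\PP_{N+m(f-1)}$.

Every copy of $B$ in $K'$ contains one of the $mf$ new facets, since otherwise it would lie in $K$. An embedding of $B$ in $K'$ is determined by its restriction to any one facet. So $K'$ contains at most $Dm$ copies of $B$, where $D=d!\,f^2$. The pair $(K,\mathcal S)$ is recovered from $K'$ once we know which of these copies were inserted. Therefore
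\[
b(\nu)\binom Nm\le d!\,N\,2^{Dm}\,a\bigl(\nu+m(f-1)\bigr).
\]
Take $m=\lfloor\epsilon N\rfloor$, so that $\binom Nm\ge\epsilon^{-m}$. Extracting $\nu$-th roots, we find
\[
\limsup b(\nu)^{1/\nu}\le\lambda\,\bigl(\epsilon\,2^D\lambda^{f-1}\bigr)^{\epsilon}.
\]
This is less than $\lambda$ when $\epsilon$ is small.
\end{proof}

\begin{corollary}
\label{cor:polytopes}
Fix $d\ge3$ and $q\ge2$. All but an exponentially small proportion of the spheres $K\in\PP_N$ have property $\M_q$ and a non-formal moment-angle manifold. In particular, this holds for isomorphism classes of triangulations of $S^2$ with $n$ vertices.
\end{corollary}

\begin{proof}
The planar graph $\Gamma_q$ lies in a triangulation of $S^2$, which bounds a polytope by Steinitz's theorem. Taking iterated bipyramids, we embed $\Gamma_q$ in the boundary of a simplicial $d$-polytope. Now apply Theorem \ref{thm:pattern} and Proposition \ref{prop:ladder} to $\Gamma_q$ and to $\Gamma_3$. For $d=3$, the set $\PP_{2n-4}$ consists of all triangulations of $S^2$ with $n$ vertices.
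\end{proof}

\begin{remark}
Cyclic polytopes are neighborly, so Theorem \ref{thm:pattern} applies to every complex $L$ of dimension less than $\lfloor d/2\rfloor$. For example, if $d\ge6$, any given finite abelian group is a direct summand of $H^*(\Mo_K,\Z)$ for almost all $K\in\PP_N$.
\end{remark}

\subsection{Bier spheres}

Let $K\in\KK_n$ be different from the full simplex, and let $1',\dots,n'$ be new vertices. The {\em Bier sphere} of $K$ is the triangulation of $S^{n-2}$ given by
\[
\Bier(K)=\{\sigma\cup\tau' : \sigma\in K,\ [n]\setminus\tau\notin K,\ \sigma\cap\tau=\emptyset\};
\]
see \cite[\S8.6]{DS}. The next lemma produces a triple product from one non-face of $K$ and two of the missing edges $\{v,v'\}$. Its pattern of non-faces is modeled on \cite[Example 8.5.1]{DS}. We write $J-vw$ for $J\setminus\{v,w\}$.

\begin{lemma}
\label{lem:bier}
Let $J\subseteq[n]$ have size $k+2\ge5$, and let $a,b,i,j\in J$ be distinct. Suppose that:
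\begin{enumerate}
\item all subsets of $J$ of size $k-1$ are faces of $K$, and $[n]-ij$ is not;
\item among the $k$-subsets of $J\setminus a$ and of $J\setminus i$, the non-faces are exactly $J-ai$ and $J-ij$;
\item $J-jb$ is a non-face.
\end{enumerate}
Then $\Mo_{\Bier(K)}$ has a non-trivial triple Massey product.
\end{lemma}

\begin{proof}
Put $\sigma=J-ij$, and consider the cocycles
\[
\alpha=x_iu_{i'},\qquad \beta=u_b\,x_{\sigma\setminus b},\qquad \gamma=x_ju_{j'}
\]
in $R(\Bier(K))$. By (3), $\alpha\beta=0$. Since $J-ai$ is a non-face, $\beta\gamma=\delta g$ for $g=u_au_b\,x_{\sigma-ab}\,\gamma$. So the triple product of the three classes is defined. It contains the class of
\[
\pm\alpha g=\pm u_au_bu_{i'}u_{j'}\,x_{J-ab},
\]
which is, up to sign, the indicator cochain of $J-ab$ on the full subcomplex with vertex set $J\cup\{i',j'\}$.

Put $\tau=\sigma\setminus a$, and write $S_v$ for the $0$-sphere with vertices $v$ and $v'$. By (2), the set $J-av$ is a face of $K$ for each $v\in\tau$. Together with (1), this shows that the sphere $z=\partial\tau*S_i*S_j$ lies in $\Bier(K)$. It has $J-ab$ as a facet, so $\alpha g$ takes the value $\pm1$ on $z$.

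It remains to show that the part of the indeterminacy with support $J\cup\{i',j'\}$ vanishes on $z$. Let $\eta$ be a cocycle with support $\sigma\cup\{j,j'\}$. Up to sign, the value of $\alpha\eta$ on $z$ is the value of $\eta$ on $\partial\tau*S_j$. By (2), the set $J-iv$ is a face for each $v\in\tau$. So the cone on $\partial\tau*S_j$ with apex $a$ lies in $\Bier(K)$, and this value is zero.

Similarly, let $\eta$ be a cocycle with support $\sigma\cup\{i,i'\}$. Up to sign, the value of $\eta\gamma$ on $z$ is the value of $\eta$ on $\partial\tau*S_i$. This cycle bounds $\tau*S_i$, which lies in $\Bier(K)$ because $J-aj$ is a face. So this value is zero too.
\end{proof}

To find such a configuration, we use the following weak form of Korshunov's structure theorem \cite{Ko81, Ko03}; see also \cite[Theorem 1]{MP}. {\em For all but a proportion $o(1)$ of the complexes $K\in\KK_n$, there is a $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ such that $K$ has at most $2^{2n/3}$ faces of size $k+1$ and at most $2^{2n/3}$ non-faces of size $k-1$.}

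\begin{theorem}
\label{thm:bier}
The proportion of $K\in\KK_n$ for which the manifold $\Mo_{\Bier(K)}$ has a non-trivial triple Massey product, and so is not formal, tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Fix $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, and condition on the faces of $K$ of all sizes other than $k$. Assume that Korshunov's bounds hold for this $k$, and that $K$ has no face of size $n-2$. By his theorem and Proposition \ref{prop:tail}, it is enough to show that Lemma \ref{lem:bier} applies with conditional probability $1-o(1)$, uniformly in the conditioning.

Call a $k$-set {\em free} if all its $(k-1)$-subsets are faces and none of its $(k+1)$-supersets is. Under the conditioning, the free sets are faces independently, each with probability $\frac12$. At most $2n\,2^{2n/3}$ sets of size $k$ are not free. Call a $(k+2)$-set {\em clean} if all its $k$-subsets are free. There are $(1-o(1))\binom n{k+2}$ clean sets, and condition (1) of the lemma holds for each of them.

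Let $\xi=(J,a,i,j)$ run over the clean sets $J$ with three distinct marked elements. Let $b$ be the least remaining element of $J$, and let $E_\xi$ be the event that (2) and (3) hold. This event prescribes the status of $2k+2$ free sets. So the number $X$ of events that occur has mean
\[
\mu=(1-o(1))\binom{n}{k+2}(k+2)(k+1)k\;2^{-2k-2}=\Theta(n^{5/2}).
\]

Fix $\xi$, and let $\tilde\xi=(\tilde J,\tilde a,\tilde\imath,\tilde\jmath)$ be a different index. The two events are independent unless $\abs{J\cap\tilde J}\ge k$, which holds for at most $n^7$ indices $\tilde\xi$. On $E_\xi$, exactly one $k$-subset of $J\setminus a$ and exactly two $k$-subsets of $J\setminus i$ are non-faces, and the latter determine $j$. Hence the two events are disjoint if
\[
\{J\setminus a,\ J\setminus i\}=\{\tilde J\setminus\tilde a,\ \tilde J\setminus\tilde\imath\}.
\]
Otherwise, one of the sets on the right differs from both sets on the left. At most three of its $k+1$ subsets of size $k$ are prescribed by $E_\xi$, and so $\Pr(E_{\tilde\xi}\mid E_\xi)\le2^{2-k}$.

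It follows that the variance of $X$ is at most $\mu(1+n^72^{2-k})$. By Chebyshev's inequality, $\Pr(X=0)=O(n^{-5/2})$.
\end{proof}

The proof of Theorem \ref{thm:pattern} relies on an exponential bound for the number of objects counted. No such bound holds for spheres of dimension at least $3$ counted by vertices.

\begin{question}
\label{q:vertices}
Fix $\ell\ge3$. Is $\Mo_K$ non-formal for almost all triangulations $K$ of $S^\ell$ with $n$ vertices?
\end{question}

\end{document}
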